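\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\freeglued}{\mathbin{\tilde *}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Quantum groups containing a reflection]{Primitive quantum groups containing a reflection:\\ a dichotomy between free and classical}
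\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive closed subgroup of $U_n$, $n\geq 3$, which contains a reflection of order at least four must contain $SU_n$. We prove a quantum version of this classical theorem. Let $G\subset U_n^+$ be a primitive compact matrix quantum group containing a single classical reflection. Assume that its order is at least four and $n\geq 9$, or that its order is infinite and $n\geq 3$. Then the projective version of $G$ is either $PU_n^+$ or a cocycle twist of $PU_n$. We do not assume that $G$ is easy, nor that it contains the symmetric group or any other nonabelian group.

As applications, we determine the projective versions of all primitive quantum groups containing a maximal torus of $U_n$, and of all non-monomial quantum groups containing $\Z_s\wr S_n$ for $s\geq4$ and $n\geq 9$.
\end{abstract}

\maketitle

\section*{Introduction}

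Every compact matrix quantum group of Kac type in the sense of Woronowicz \cite{Wo87} is a quantum subgroup of one of Wang's free unitary quantum groups $U_n^+$ \cite{Wa95}. Describing these quantum subgroups is a basic problem of the theory. Following Banica and Speicher \cite{BS09}, Tarrago and Weber \cite{TW17} approached it through unitary easy quantum groups, whose intertwiners are spanned by two-colored partitions. They described the easy quantum groups at the two ends of the range, the free ones and the classical ones, as complexifications of a few basic examples. They also expressed the hope that easy quantum groups govern much larger classes of quantum groups.

In the classical theory, the standard examples are singled out by a very weak hypothesis: the presence of a reflection. If a primitive closed subgroup of $U_n$, $n\geq 3$, contains a reflection of order at least four, then its image in $PU_n$ is everything. The exclusion of finite groups goes back to Blichfeldt \cite{Bl17} and Mitchell \cite{Mi14} and is contained in the classification of Shephard and Todd \cite{ST54}. For the corresponding statements on Lie algebras, due to Kostant, Gabber and others, see \cite[Ch.~1]{Ka90}. These results rest on conjugating the reflection by elements of the group, or on root systems. Neither tool is available for a quantum group, which may have very few classical points.

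Our main result, Theorem \ref{ThmMain}, says that the classical theorem survives with one new alternative, the free one. Let $G\subset U_n^+$ be primitive and contain a reflection of order $s$, where either $s\geq 4$ and $n\geq 9$, or $s=\infty$ and $n\geq3$. Then
\[PG=PU_n^+\qquad\textnormal{or}\qquad PG \textnormal{ is a cocycle twist of } PU_n.\]
Here $PG$ is the projective version of $G$, which is unaffected by the complexifications of \cite{TW17}. Thus one classical element forces a primitive quantum group to be projectively easy up to a twist. If $G$ contains a maximal torus, the twists are the Rieffel deformations (Theorem \ref{ThmTorus}). If $G$ contains $\Z_s\wr S_n$, only a sign is left (Theorem \ref{ThmWreath}). We do not treat reflections of order two or three, so our theorem does not cover all quantum groups $S_n\subset G\subset U_n^+$.

The closest earlier results assume easiness or the presence of a large subgroup. Mang and Weber \cite{MW} classified the easy quantum groups between $U_n$ and $U_n^+$. Without assuming easiness, Banica, Bichon, Collins and Curran \cite{BBCC13} proved that $O_n\subset O_n^*$ is maximal. Banica \cite{Ba18} and McCarthy \cite{Mc26} obtained partial maximality results by bounding the complexity of a hypothetical new intertwiner. Gromada and Weber \cite{GW20} constructed non-easy quantum groups containing $S_n$. In the theory of planar algebras, Jones, Liu and Ren \cite{JLR19} characterized those of quantum $SU(N)$ by a generator with six legs and prescribed skein relations. In our situation, no bound on the degree of the generators and no relations are given in advance.

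Here is an outline of the argument. As in the work of V.~Jones \cite{Jo12}, we study an invariant tensor with the least possible number $2m$ of legs which is not a combination of noncrossing pairings. Primitivity gives $m\geq3$ (Section \ref{SectTwo}). The reflection then forces a strong correlation between nearly opposite legs of this tensor. For $m\geq4$, Schur's lemma shows that such correlations are weak, because eigenvalues of intertwiners have large multiplicities (Section \ref{SectHigh}). This use of multiplicities is familiar from Sarnak and Xue \cite{SX91}. For $m=3$, a Cauchy--Schwarz inequality turns out to be an equality. From it we construct a symmetric braiding, to which the theorem of Doplicher and Roberts \cite{DR89} applies (Section \ref{SectThree}). Applications are given in Section \ref{SectAppl} and open problems in Section \ref{SectConcl}.

\section{Alternating intertwiners}\label{SectPrelim}

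Throughout, $n\geq 3$, and $H=\C^n$ has the standard basis $e_1,\ldots,e_n$. We write $e_{x_1\ldots x_k}:=e_{x_1}\otimes\ldots\otimes e_{x_k}$. For an operator $T$ on $H^{\otimes k}$, we denote its matrix entries by $T(x;y)$, and its operator, Hilbert--Schmidt and trace norms by $\|T\|$, $\|T\|_2$ and $\|T\|_1$. Traces are not normalized.

\subsection{Projective versions}

Let $G\subset U_n^+$ be a compact matrix quantum group with fundamental representation $u$. The two alternating products $u\otimes\bar u\otimes u\otimes\ldots$ and $\bar u\otimes u\otimes\bar u\otimes\ldots$ of length $k$ both act on $H^{\otimes k}$. We call them the two \emph{colorings}, and we denote their algebras of self-intertwiners by $\A_k^\circ$ and $\A_k^\bullet$. We write $\A_k$ for either of them.

The \emph{projective version} $PG$ is the quantum group generated by the entries of $u\otimes\bar u$. By Tannaka--Krein duality \cite{Wo88}, it is determined by the algebras $\A_k$. So is the free complexification $G\freeglued\widehat\Z$, see \cite[Thm.~C]{Gr20}.

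\subsection{Operations on intertwiners}\label{SectOper}

The vector $\Omega:=\sum_i e_{ii}$ is fixed for both colorings. This gives the following operations.
\begin{itemize}
\item The \emph{partial trace} of $T\in\A_k$ over its first or its last leg lies in $\A_{k-1}$.
\item The elements $T\in\A_k$ correspond to the fixed vectors $\sum T(x;y)e_{x_1\ldots x_ky_k\ldots y_1}$ of alternating length $2k$. Cyclic permutations of the legs of a fixed vector give fixed vectors. So do contractions of two cyclically neighbouring legs with $\Omega$.
\item In particular, the \emph{rotation} defined by
\[\hat T(y_1x_1\ldots x_{k-1};\,y_2\ldots y_kx_k):=T(x_1\ldots x_k;\,y_1\ldots y_k)\]
maps each of $\A_k^\circ$, $\A_k^\bullet$ onto the other. It preserves $\|\cdot\|_2$.
\end{itemize}
We identify $H\otimes H$ with $M_n(\C)$ by viewing the $e_{ij}$ as matrix units. The multiplication of $M_n(\C)$ is then an intertwiner, and $u\otimes\bar u$ is the adjoint action $a\mapsto u(a\otimes1)u^*$. Hence the unital $*$-algebra generated by an invariant subspace is invariant. The same holds for $\bar u\otimes u$.

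\subsection{Noncrossing pairings}

The following facts are standard, see \cite{Ba97,We87}. The noncrossing pairings span a subalgebra $\TL_k\subset\A_k$ which is stable under rotation. We have $PG=PU_n^+$ if and only if $\A_k=\TL_k$ for all $k$.

Let $V_k\subset H^{\otimes k}$ be the common kernel of the contractions of the legs $i,i+1$, for $1\leq i<k$. The projection $f_k$ onto $V_k$ is the Jones--Wenzl projection. It lies in $\TL_k$, and $f_k\TL_kf_k=\C f_k$. Define polynomials by
\[d_0(x)=1,\qquad d_1(x)=x,\qquad d_{k+1}(x)=xd_k(x)-d_{k-1}(x).\]
Then $\dim V_k=d_k:=d_k(n)$; thus $d_2=n^2-1$ and $d_3=n(n^2-2)$. More generally, the decomposition $V_k\otimes H\cong V_{k+1}\oplus V_{k-1}$ gives
\begin{equation}\label{EqChar}
\Tr\big(f_k(g\otimes\bar g\otimes g\otimes\ldots)\big)=d_k(x)\qquad\textnormal{for $g\in U_n$ with real trace $x$.}
\end{equation}
If $q>1$ is defined by $q+q^{-1}=n$, then $d_k\geq q\,d_{k-1}$. Finally, with $\Theta_1=\Omega\Omega^*\otimes1$ and $\Theta_2=1\otimes\Omega\Omega^*$, we have
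\begin{equation}\label{EqJW}
f_2=1-\frac{\Omega\Omega^*}{n},\qquad f_3=1-\frac{n(\Theta_1+\Theta_2)}{n^2-1}+\frac{\Theta_1\Theta_2+\Theta_2\Theta_1}{n^2-1}.
\end{equation}

\subsection{Estimates from Schur's lemma}

Put $B_a:=f_aB(H^{\otimes a})f_a$. We identify $\xi\in B_a$ with the vector $\sum\xi(y;x)e_{y_a\ldots y_1x_1\ldots x_a}$. Then $B_a=V_a\otimes V_a\cong V_0\oplus V_2\oplus\ldots\oplus V_{2a}$. The sum of the components $V_0,\ldots,V_{2j}$ is
\[F_j:=\{f_a(1^{\otimes(a-j)}\otimes T)f_a\;|\;T\in B(H^{\otimes j})\}.\]
We denote the component of $\xi$ in $V_{2j}$ by $\xi_j$. Let $\delta_j$ be the least dimension of a nonzero $G$-subrepresentation of $V_{2j}$, taken over both colorings. If $\A_{2j}=\TL_{2j}$, then $\delta_j=d_{2j}$.

\begin{lem}\label{LemSchur}
Let $\Delta\in\A_{a+b}\cap B_{a+b}$. Define $\Lambda:B_a\to B_b$ by letting $\Lambda(\xi)$ be the partial trace of $\Delta(\xi\otimes1)$ over the first $a$ legs.
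\begin{itemize}
\item[(a)] The map $\Lambda^*\Lambda$ is a self-intertwiner of $V_a\otimes V_a$ with trace $\|\Delta\|_2^2$.
\item[(b)] Assume that $\A_k=\TL_k$ for all $k<2a$. Let $J$ be the set of all $j$ such that $\Lambda$ does not vanish on $V_{2j}$. Then, for $\xi\in B_a$ and $\eta\in B_b$,
\[|\Tr(\Delta(\xi\otimes\eta))|^2\leq\|\Delta\|_2^2\,\|\eta\|_2^2\,\max_{j\in J}\frac{\|\xi_j\|_2^2}{\delta_j}.\]
\end{itemize}
\end{lem}
\begin{proof}
(a) The legs $y_a,\ldots,y_1,x_1,\ldots,x_a$ are cyclically consecutive in the fixed vector corresponding to $\Delta$. The map $\Lambda$ is this vector, read as a map from these legs to the remaining ones. So it is an intertwiner with the same entries as $\Delta$.

(b) For $i<j\leq a$ we have $i+j<2a$. Hence every intertwiner from $V_{2i}$ to $V_{2j}$ is a combination of noncrossing pairings, and thus zero. So $\Lambda^*\Lambda$ is block diagonal. Let $\lambda_j$ be the norm of its block on $V_{2j}$. Eigenspaces are subrepresentations, so (a) gives $\sum_j\lambda_j\delta_j\leq\|\Delta\|_2^2$. Now use $\|\Lambda(\xi)\|_2^2\leq\sum_{j\in J}\lambda_j\|\xi_j\|_2^2$ and $\Tr(\Delta(\xi\otimes\eta))=\Tr(\Lambda(\xi)\eta)$.
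\end{proof}

\begin{lem}\label{LemXi}
Let $X\in B(H)$ be traceless, put $\tau:=\|X\|_2^2/n$, and let $Z$ be a unitary on $H^{\otimes(a-1)}$. Put $\xi:=f_a(X\otimes Z)f_a$.
\begin{itemize}
\item[(a)] We have $\|\xi\|_2^2\leq\tau d_a$. If $a=2$ and $Z=1$, then $\|\xi\|_2^2=\tau(n^2-2)$. The same holds for $f_a(Z\otimes X)f_a$.
\item[(b)] If $a=2$, then $\|\xi_1\|_2^2\leq 4\tau/(n^2-2)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) We have $\|\xi\|_2^2\leq\Tr(f_a(X^*X\otimes1))=\tau d_a$. The exact value for $a=2$ and $Z=1$ follows from \eqref{EqJW}.

(b) The component $V_2$ consists of the operators $f_2(1\otimes T)f_2$ with $T$ traceless. By (a), such an operator has squared norm $\|T\|_2^2(n^2-2)/n$. Expand its inner product with $\xi$ using \eqref{EqJW}. Two of the four terms vanish because $X$ and $T$ are traceless. Each of the other two has modulus at most $\|X\|_2\|T\|_2/n$. This gives the bound.
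\end{proof}

\begin{lem}\label{LemProp}
Let $D:U\otimes W\to W'$ be an intertwiner of representations of $G$, and let $v\in U$. If $D$ vanishes on $v\otimes W$, then it vanishes on $U_v\otimes W$, where $U_v$ is the subrepresentation generated by $v$.
\end{lem}
\begin{proof}
The set of all $v'\in U$ with $D(v'\otimes W)=0$ is the kernel of the intertwiner $(\id\otimes\Tr)(D^*D)$.
\end{proof}

\section{Primitive quantum groups and reflections}\label{SectMain}

\subsection{Definitions}

\begin{defn}
Let $G\subset U_n^+$ be a compact matrix quantum group.
\begin{itemize}
\item[(a)] We call $G$ \emph{primitive}, if $\C1$ and $M_n(\C)$ are the only unital $*$-subalgebras of $M_n(\C)$ which are invariant under $u\otimes\bar u$ or under $\bar u\otimes u$.
\item[(b)] A \emph{reflection} is a matrix $g\in U_n$ such that $g-1$ has rank one. We say that $G$ \emph{contains} $g$, if $u_{ij}\mapsto g_{ij}$ defines a character of the full $C^*$-algebra $C(G)$.
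\end{itemize}
\end{defn}

For a classical group, (a) says that the group is irreducible and preserves neither a system of imprimitivity nor a tensor factor. A primitive quantum group has irreducible $u$, since a nontrivial projection in $\Mor(u,u)$ generates a two-dimensional invariant subalgebra. Every quantum group containing a primitive one is primitive.

\subsection{The main theorem}

We say that a pair $(n,s)$ is \emph{admissible}, if
\[4\leq s<\infty\textnormal{ and }n\geq 9,\qquad\textnormal{or}\qquad s=\infty\textnormal{ and }n\geq3.\]

\begin{thm}\label{ThmMain}
Let $(n,s)$ be admissible. Let $G\subset U_n^+$ be a primitive compact matrix quantum group containing a reflection of order $s$. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] \emph{The free case:} $PG=PU_n^+$. Equivalently, $G\freeglued\widehat\Z=U_n^+$.
\item[(b)] \emph{The classical case:} there is a unitary monoidal equivalence $\Rep PG\simeq\Rep PU_n$ taking $u\otimes\bar u$ to the adjoint representation on $M_n(\C)$.
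\end{itemize}
We have $\dim\A_3=5$ in the free case and $\dim\A_3=6$ in the classical case.
\end{thm}

\begin{rem}
Both quantum groups in (b) are of Kac type, so the equivalence preserves the dimensions of representations. Hence $PG$ is the twist of $PU_n$ by a unitary $2$-cocycle on the dual, see \cite{BDV06}.
\end{rem}

\begin{rem}
The number $\dim\A_3$ is the Haar integral of $(\chi\chi^*)^3$, where $\chi=\sum_iu_{ii}$. So a single moment tells the two cases apart. In both cases $G$ is infinite. In particular, for $n\geq9$, no finite primitive quantum subgroup of $U_n^+$ contains a reflection of order at least four.
\end{rem}

\subsection{The scheme of the proof}\label{SectScheme}

From now on until the end of Section \ref{SectThree}, we assume the hypotheses of Theorem \ref{ThmMain}. After a unitary change of basis, the reflection is
\[g_\zeta:=\diag(\zeta,1,\ldots,1).\]
If $s<\infty$, we pass to a power and take $\zeta=e^{2\pi i/s}$. If $s=\infty$, then $G$ contains $g_\zeta$ for all $|\zeta|=1$, since the classical points of $G$ form a closed group.

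Let $E$ be the projection onto $\C e_1$, let $E_a$ be its copy on the $a$-th leg, and put $K:=e_1^\perp$. We abbreviate $\C e_1\otimes K\otimes\C e_1$ by $1K1$, and likewise for other words in $1$ and $K$. The \emph{charge} is the operator $E_1-E_2+E_3-\ldots$ on $H^{\otimes k}$. Intertwiners commute with the action of $g_\zeta$, so they preserve the charge modulo $s$. Two eigenvalues of the charge on $H^{\otimes k}$ differ by at most $k$. Therefore
\begin{equation}\label{EqCharge}
\textnormal{the elements of $\A_k$ preserve the charge, if $k<s$.}
\end{equation}
This always applies for $k\leq3$.

Assume that we are not in the free case, and let $m$ be minimal with $\A_m\neq\TL_m$. By rotation, $m$ does not depend on the coloring. We proceed as follows.
\begin{itemize}
\item We prove $m\geq3$ in Proposition \ref{PropTwo}.
\item We exclude $m\geq5$ in Proposition \ref{PropFive}, and $m=4$ in Proposition \ref{PropFour}.
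\item We show in Section \ref{SectThree} that $m=3$ leads to the classical case.
\end{itemize}

\section{Intertwiners with four legs}\label{SectTwo}

\begin{prop}\label{PropTwo}
The representation $V_2$ is irreducible for both colorings, and $\A_2=\TL_2$.
\end{prop}
\begin{proof}
We first note that every nonzero subrepresentation of $V_2$ contains a nonzero vector of $1K$ or of $K1$. Otherwise, by \eqref{EqCharge}, it would lie in the subspace of charge zero, which is the algebra $\C\oplus M_{n-1}(\C)$. It would then generate an invariant subalgebra different from $\C1$ and $M_n(\C)$.

Suppose that $V_2$ is reducible for some coloring. Choose a nonzero projection $p\leq f_2$ in $\A_2$ with $\Tr p<n^2/2$. Since $u$ is irreducible, both partial traces of $p$ equal the scalar $c:=\Tr p/n<n/2$. Put $z:=p(11;11)\in[0,1]$. From $\Tr(pE_1)=\Tr(pE_2)=c$ we see that the restrictions of $p$ to $1K$ and to $K1$ are projections of the same rank $c-z$. This rank is not zero, so $c\geq1$.

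The rotation satisfies $\hat p\,\Omega=\hat p^*\Omega=c\,\Omega$. Hence $\hat p=\frac cn\Omega\Omega^*+T$ with $T:=f_2\hat pf_2$. The entries of $\hat p$ in the row $11$ are the entries of $E_1pE_1$, and $\|E_1pE_1\|_2^2=z^2+c-z$. Thus
\[\|T\|^2\geq\|T^*e_{11}\|^2=c-z(1-z)-\frac{c^2}{n}>\frac c2-\frac14\geq\frac14.\]

The top eigenspace of $T^*T$ is a subrepresentation of $V_2$. So $T$ attains its norm on $1K$ or on $K1$, where it coincides with $\hat p$. For $k,l\neq1$, the entries of these two blocks are
\[\hat p(1k;1l)=p(kl;11)\qquad\textnormal{and}\qquad\hat p(k1;l1)=p(11;kl).\]
Since $p$ is a projection, each block has squared Hilbert--Schmidt norm at most $z-z^2\leq1/4$. This is a contradiction.

Finally, $V_2$ is irreducible and not one-dimensional, so $\dim\A_2=2$.
\end{proof}

\section{Intertwiners with eight or more legs}\label{SectHigh}

\subsection{A minimal fixed vector}

Choose a fixed unit vector $S\in H^{\otimes2m}$ orthogonal to all noncrossing pairings. Contracting two cyclically neighbouring legs of $S$ gives a shorter fixed vector orthogonal to all noncrossing pairings. By the minimality of $m$, it is zero.

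Let $I$ be an arc of $k<2m$ cyclically consecutive legs, and let $\rho_I$ be the partial trace of $SS^*$ over the other legs. Then $\rho_I$ is a positive element of $\A_k\cap B_k$ of trace one. We have
\begin{equation}\label{EqRho}
\begin{aligned}
\rho_I&=f_k/d_k&&\textnormal{if }k<m,\\
\|\rho_I\|_2^2&\leq n/d_{m-1}&&\textnormal{if }k=m,\\
\|\rho_I\|_2^2&=1/d_{m-1}&&\textnormal{if }k=m+1.
\end{aligned}
\end{equation}
The first line holds because $\A_k=\TL_k$. The second follows from the first and the inequality $\rho\leq n\,(\id\otimes\Tr)(\rho)\otimes1$ for positive $\rho$, which is obtained by averaging over the $n^2$ Weyl unitaries on the last leg. The third holds because the operators attached to complementary arcs have the same nonzero eigenvalues.

\subsection{Ten or more legs}

\begin{prop}\label{PropFive}
We have $m\leq4$.
\end{prop}
\begin{proof}
Suppose $m\geq5$. Let $g$ be $g_\zeta$ multiplied by a phase such that its trace is $x:=|n-1+\zeta|$. Put
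\[t:=x/n,\qquad\tau:=1-t^2>0,\qquad\phi_k:=d_k(x)/d_k.\]
Let $g_a$ be $g$ for odd $a$ and $\bar g$ for even $a$, acting on the $a$-th leg. Put $X_a:=g_a-t$. As an operator on $H$, it is traceless with $\|X_a\|_2^2=n\tau$.

\emph{Step 1: An identity for the characters.}
The phases cancel in the product of all $g_a$, so $g_1\cdots g_{2m}S=S$. Let $I=\{1,\ldots,m+1\}$. Moving the operators to the complementary arc and using \eqref{EqChar} and \eqref{EqRho}, we get $\Tr(\rho_Ig_1\cdots g_{m+1})=\phi_{m-1}$.

Put $\Delta:=\rho_I-f_{m+1}/d_{m+1}$. Let $\Delta'$ and $\Delta''$ be its partial traces over the first and the last leg respectively. By \eqref{EqRho}, the partial traces of $\Delta'$ and $\Delta''$ over either of their end legs vanish. Substituting $g_a=t+X_a$ at the ends therefore yields
\begin{equation}\label{EqMain}
\phi_{m-1}-\phi_{m+1}=\Tr(\Delta g_1\cdots g_{m+1})=R+tR'+tR'',
\end{equation}
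where
\begin{align*}
R&:=\Tr(\Delta\,X_1g_2\cdots g_mX_{m+1}),\\
R'&:=\Tr(\Delta'X_2g_3\cdots g_mX_{m+1}),\\
R''&:=\Tr(\Delta''X_1g_2\cdots g_{m-1}X_m).
\end{align*}
Each of $\Delta,\Delta',\Delta''$ is obtained from the operator $\rho$ of an arc by removing its component along the Jones--Wenzl projection. So the norms in \eqref{EqRho} are upper bounds for theirs.

\emph{Step 2: Upper bounds.}
Let $2\leq a<m/2$. We apply Lemma \ref{LemSchur} to each of the three traces. Here $\xi$ and $\eta$ are the compressions by Jones--Wenzl projections of the operators on the first $a$ legs and on the remaining legs. Their norms are bounded by Lemma \ref{LemXi}(a), and $\delta_j=d_{2j}$ for $j\leq a$.

For $\Delta'$ and $\Delta''$, the map $\Lambda$ vanishes on $F_{a-1}$. Hence
\[|R'|^2,\ |R''|^2\leq\frac n{d_{m-1}}\cdot\tau d_{m-a}\cdot\frac{\tau d_a}{d_{2a}}\leq\tau^2nq^{1-2a}.\]
For $\Delta$, the map $\Lambda$ vanishes on $F_{a-2}$. Hence
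\[|R|^2\leq\frac1{d_{m-1}}\cdot\tau d_{m+1-a}\cdot\frac{\tau d_a}{d_{2a-2}}\leq\tau^2q^{4-2a}.\]
For $a=2$, Lemma \ref{LemXi}(b) improves the last bound to
\[|R|^2\leq\tau^2\max\left(\frac{d_2}{d_4},\frac4{(n^2-2)d_2}\right)\leq\tau^2q^{-2}.\]
Since $n/q=1+q^{-2}$, we obtain from \eqref{EqMain}
\begin{align}
(\phi_{m-1}-\phi_{m+1})/\tau&\leq q^{-1}\big(1+2\sqrt{1+q^{-2}}\big),\label{EqUpA}\\
(\phi_{m-1}-\phi_{m+1})/\tau&\leq q^{2-a}\big(1+2q^{-1}\sqrt{1+q^{-2}}\big)\qquad(2\leq a<m/2).\label{EqUpB}
\end{align}

\emph{Step 3: The case $s=\infty$.}
The functions $r_k(y):=d_k(y)/d_{k-1}(y)$ satisfy $r_1(y)=y$ and $r_k(y)=y-1/r_{k-1}(y)$. By induction, $y-1\leq r_k(y)\leq y$ and $r_k'(y)\geq1$ for $y\geq2$. For $k\geq2$ this gives $r_k(n)\leq n-1/n$ and $r_k'(n)\geq1+n^{-2}$.

Let $\zeta\to1$, so that $x\to n$. The left hand side of \eqref{EqUpA} tends to
\[\frac n2\left(\frac{r_m'(n)}{r_m(n)}+\frac{r_{m+1}'(n)}{r_{m+1}(n)}\right)\geq\frac{n^2+1}{n^2-1}.\]
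For $n=3$ this is at least $1.25$, whereas the right hand side is less than $1.21$. For $n\geq4$ the right hand side is less than $1$. This is a contradiction.

\emph{Step 4: The case $s<\infty$.}
Now $n\geq9$, so $q>8.8$. Moreover $x\geq n-1$, because $\operatorname{Re}\zeta\geq0$. The function $r_k(y)/y$ is nondecreasing, so $\phi_{m+1}\leq t^2\phi_{m-1}$. Also $r_k(x)\geq x-1/7\geq0.87\,n\geq 0.87\,r_k(n)$. Therefore
\[(\phi_{m-1}-\phi_{m+1})/\tau\geq\phi_{m-1}\geq0.87^{m-1}.\]
For $m\in\{5,6\}$ this exceeds $0.49$, whereas the right hand side of \eqref{EqUpA} is less than $0.35$. For $m\geq7$, take $a:=\lfloor(m-1)/2\rfloor\geq3$. Then \eqref{EqUpB} gives $0.87^{2a+1}\leq2\cdot8^{2-a}$. This fails for $a=3$, since $0.87^7>0.37$, and hence for all larger $a$.
\end{proof}

\subsection{Eight legs}

If $m=4$, then $V_4$ is reducible, and we need a lower bound for $\delta_2$. Put $\gamma:=1$ if $s\geq5$ (including $s=\infty$), and $\gamma:=1/2$ if $s=4$.

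\begin{lem}\label{LemLarge}
If $m=4$, then $\delta_2\geq\gamma d_3$.
\end{lem}
\begin{proof}
Let $p\leq f_4$ be a nonzero projection in $\A_4$. Both its partial traces equal $cf_3$, where $c:=\Tr p/d_3$. Fix $k\neq1$. The vector $e_{1k1}$ lies in $V_3$, and $e_{11k}$ does not. Hence
\[\sum_lp(l1k1;l1k1)=c,\qquad\textnormal{whereas}\qquad p(11k1;11k1)\leq\sum_lp(11kl;11kl)<c.\]
So $pe_{l1k1}\neq0$ for some $l\neq1$. Since $p$ preserves the charge modulo $s$, its range contains a unit vector $v=v'+v''$ with $v'\in K1K1$ and $v''\in1K1K$. Here $v''=0$ unless $s=4$.

Write $v'=w\otimes e_1$. Using $vv^*\leq p$ and the partial trace over the last leg, we get
\[\|v'\|^4=|\langle v,v'\rangle|^2\leq\langle pv',v'\rangle\leq\langle cf_3w,w\rangle\leq c\|v'\|^2.\]
Thus $\|v'\|^2\leq c$. The partial trace over the first leg gives $\|v''\|^2\leq c$ in the same way. Hence $c\geq\gamma$.
\end{proof}

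\begin{prop}\label{PropFour}
We have $m\neq4$.
\end{prop}
\begin{proof}
Suppose $m=4$, and put $\pi_b:=\langle E_1E_bS,S\rangle\geq0$ for $1\leq b\leq8$. By \eqref{EqRho} and \eqref{EqJW},
\[\pi_1=\frac1n,\qquad\pi_2=\pi_8=\frac1{n(n+1)},\qquad\pi_3=\pi_7=\frac1{n(n+1)}+\frac1{(n+1)(n^2-2)}.\]

Put $X:=E-1/n$ and $\tau:=\|X\|_2^2/n=(n-1)/n^2$. Let $\rho$ be the operator attached to an arc of four legs. Each nonzero eigenvalue of $\rho$ has multiplicity at least $\delta_2$, so $\|\rho\|_2^2\leq1/(\gamma d_3)$. We apply Lemma \ref{LemSchur} with $\Delta=\rho$, $\xi=f_2(X\otimes1)f_2$ and $\eta=f_2(1\otimes X)f_2$. We have $\xi_0=0$, and Lemmas \ref{LemXi} and \ref{LemLarge} give
\[\|\rho\|_2^2\|\eta\|_2^2\leq\frac\tau{\gamma n},\qquad\frac{\|\xi_2\|_2^2}{\delta_2}\leq\frac\tau{\gamma n},\qquad\frac{\|\xi_1\|_2^2}{\delta_1}\leq\frac{4\tau}{(n^2-2)d_2}\leq\frac\tau n.\]
So $|\Tr(\rho(X\otimes1\otimes1\otimes X))|\leq\tau/(\gamma n)$. For the arcs $(1,2,3,4)$ and $(6,7,8,1)$, this gives
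\begin{equation}\label{EqPi}
\pi_4,\ \pi_6\leq\frac1{n^2}+\frac{n-1}{\gamma n^3}.
\end{equation}

\emph{Case 1: $s=\infty$.} The vector $S$ has charge zero, so $\sum_b(-1)^b\pi_b=0$. Therefore
\[\frac1n+\frac2{(n+1)(n^2-2)}\leq\pi_4+\pi_6\leq\frac{4n-2}{n^3}.\]
For $n\geq4$, the right hand side is less than $1/n$. For $n=3$, the inequality reads $17/42\leq10/27$, which is false.

\emph{Case 2: $s<\infty$.} Consider a basis vector $e_{x_1\ldots x_8}$ occurring in $S$ with $x_1=1$. Its charge is a multiple of $s\geq4$. So either $x_b=1$ for some even $b$, or $x_b=1$ for all four odd $b$. Hence
\[\frac1n=\pi_1\leq\pi_2+\pi_8+\pi_3+\pi_4+\pi_6<\frac3{n^2}+\frac6{n^2},\]
by \eqref{EqPi}. This contradicts $n\geq9$.
\end{proof}

\section{The classical case}\label{SectThree}

In this section $m=3$. An element of $\A_3$ is orthogonal to $\TL_3$ if and only if it lies in $f_3\A_3f_3$ and has trace zero. Indeed, all contractions of such an element vanish, as for $S$ above, and the converse is clear. In particular, $V_3$ is reducible for both colorings.

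\subsection{The decomposition of $V_3$}

For a nonzero projection $p\leq f_3$ in $\A_3$, put
\[w:=\frac{\Tr p}{n(n+1)},\qquad z:=p(111;111),\]
and let $\nu_j$ be the rank of $p$ on the subspace $L_j$ of charge $j$. These subspaces are
\[L_2=1K1,\quad L_1=111\oplus1KK\oplus KK1,\quad L_0=11K\oplus K11\oplus KKK,\quad L_{-1}=K1K.\]
For $p=f_3$ we have $z=\frac{n-1}{n+1}$ and $\nu_2=n-1$, and $w$ equals
\[W:=\frac{n^2-2}{n+1}<n-1.\]

\begin{lem}\label{LemIneq}
The compressions of $p$ to $11K$ and to $K11$ have trace $w-z$. Moreover,
\begin{gather}
\nu_1=2nw-2\nu_2+z,\qquad\nu_{-1}=(n-1)w+z,\label{EqRanks}\\
w(2w-n+2)\geq\nu_2+z\left(\frac32-\frac{4w}{n-1}\right).\label{EqIneq}
\end{gather}
\end{lem}
\begin{proof}
Both partial traces of $p$ equal $cf_2$, where $c:=\Tr p/d_2=nw/(n-1)$. Hence $\Tr(pE_a)=(n+1)w$ for all $a$, and $\Tr(pE_1E_2)=\Tr(pE_2E_3)=w$. This gives the first claim. Evaluating the traces on each $L_j$, we get
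\[\Tr(p(E_1+E_3))=2\nu_2+(\nu_1+z)+2(w-z),\qquad\Tr(pE_2)=\nu_{-1}+z+2(w-z).\]
This proves \eqref{EqRanks}.

Consider the map $\Lambda$ of Lemma \ref{LemSchur} for $\Delta=p$ and $a=1$. As $\Lambda(1)=cf_2$, the intertwiner $\Lambda^*\Lambda$ has the eigenvalue $c^2d_2/n$ on $\C1$. It is scalar on the irreducible representation $V_2$, and its trace is $cd_2$. So this scalar is $c-c^2/n$. Decomposing $E=1/n+(E-1/n)$, we obtain
\[\|pE_1p\|_2^2=\|E_1pE_1\|_2^2=\|\Lambda(E)\|_2^2=\frac{c^2d_2}{n^2}+\left(c-\frac{c^2}n\right)\frac{n-1}n=w(c+1).\]
The same argument on the last leg gives $\|pE_3p\|_2^2=w(c+1)$.

We now bound $\|pE_1p\|_2^2+\|pE_3p\|_2^2$ from below on each $L_j$. The contribution of $L_2$ is $2\nu_2$. The contribution of $L_0$ is at least $2(w-z)^2/(n-1)$, since $11K$ and $K11$ have dimension $n-1$. On $L_1$ we have $E_1+E_3=1+e_{111}e_{111}^*$. So the contribution of $L_1$ is at least
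\[\tfrac12\big\|p(E_1+E_3)p|_{L_1}\big\|_2^2=\tfrac12(\nu_1+2z+z^2).\]
Dropping the terms in $z^2$ and inserting \eqref{EqRanks}, we arrive at
\[2w(c+1)\geq\nu_2+nw+\frac32z+\frac{2w^2-4wz}{n-1}.\]
Since $c-w/(n-1)=w$, this is \eqref{EqIneq}.
\end{proof}

\begin{lem}\label{LemTwoSummands}
For both colorings, $V_3$ is the sum of two irreducible representations of different dimensions. In particular, $\dim\A_3=6$.
\end{lem}
\begin{proof}
By \eqref{EqIneq}, every $p$ satisfies $w>\frac38(n-1)$ or $w\geq\frac12(n-2)$. Suppose that $f_3$ is a sum of three nonzero orthogonal projections in $\A_3$. If $n\geq4$, each of them has $w\geq(n-1)/3>W/3$, which is impossible. If $n=3$, each of them has $w\geq1/2$. One of them has $\nu_2\geq1$, and for this one \eqref{EqIneq} forces $w>3/4$. This contradicts $W=7/4$.

So $V_3$ has two irreducible summands. Suppose that both have $w=W/2$. We add the two inequalities \eqref{EqIneq} and use $W-n+2=n/(n+1)$. This gives $W(n+2)\geq(n-1)(n+\frac52)$, contradicting $W<n-1$.
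\end{proof}

Let $p^\circ$ and $p^\bullet$ be the projections onto the smaller summands. The next lemma is the place where estimates turn into exact relations.

\begin{lem}\label{LemExact}
Each $p\in\{p^\circ,p^\bullet\}$ vanishes on $e_1\otimes H\otimes e_1$, and
\[p(11k;k11)=-\frac{n-2}{2(n-1)}\qquad\textnormal{for all }k\neq1.\]
\end{lem}
\begin{proof}
Name the two projections $p$ and $p'$ in such a way that $\alpha:=\Tr p/d_3$ and $\alpha':=\Tr p'/d_3$ satisfy $\alpha'\leq\alpha<1/2$. Let $w',z'$ be the numbers attached to $p'$. The orthogonal complements of $\TL_3$ are spanned by $p-\alpha f_3$ and $p'-\alpha'f_3$ respectively. Hence the rotation of $p-\alpha f_3$ equals $\lambda(p'-\alpha'f_3)$, where
\[|\lambda|^2=\frac{\alpha(1-\alpha)}{\alpha'(1-\alpha')}.\]

Let $D$ be the matrix of $p-\alpha f_3$ on $1K1$. It is selfadjoint, and its eigenvalues lie in $\{-\alpha,1-\alpha\}$. The rotation moves the entry $(1k1;1l1)$ to the position $(11k;l11)$. By \eqref{EqJW}, $f_3(11k;l11)=\delta_{kl}/(n^2-1)$ for $k,l\neq1$. Therefore
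\[M:=\big(p'(11k;l11)\big)_{k,l\neq1}=\frac{\alpha'}{n^2-1}+\lambda^{-1}D.\]
The eigenvalues of $\lambda^{-1}D$ have modulus at least $\alpha/|\lambda|$. We have $\alpha/|\lambda|\geq\alpha'$, with equality only if $\alpha=\alpha'$. So all $n-1$ eigenvalues of the normal matrix $M$ have modulus at least
\[\alpha'-\frac{\alpha'}{n^2-1}=\frac{w'}{n-1}.\]
Thus $\|M\|_1\geq w'$.

On the other hand, $M$ is the matrix of $(\Pi p')(p'\Pi')$, where $\Pi$ and $\Pi'$ project onto $11K$ and $K11$. The Cauchy--Schwarz inequality and Lemma \ref{LemIneq} give
\[\|M\|_1\leq\|\Pi p'\|_2\,\|p'\Pi'\|_2=w'-z'.\]
So all of the above inequalities are equalities. This means
\[z'=0,\qquad\alpha=\alpha',\qquad D=-\alpha,\qquad M=-\frac{w'}{n-1}.\]

Since $\alpha=\alpha'$, we may exchange the roles of $p$ and $p'$. Hence both projections satisfy $z=0$, $\nu_2=0$ and $p(11k;k11)=-w/(n-1)$. By \eqref{EqRanks}, the number $2w=\nu_1-2\nu_{-1}$ is an integer. By \eqref{EqIneq} it is at least $n-2$, and $2w<W<n-1$. Thus $2w=n-2$.
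\end{proof}

\subsection{Construction of a symmetry}

Let $e_-\in\TL_3$ be the projection onto the subspace $\{\Omega\otimes v-v\otimes\Omega\;|\;v\in H\}$. It is orthogonal to $f_3$. We define selfadjoint unitaries
\[h^\circ:=1-2(p^\circ+e_-)\in\A_3^\circ,\qquad h^\bullet:=1-2(p^\bullet+e_-)\in\A_3^\bullet.\]
They depend only on $G$, and not on the chosen reflection. For $G=U_n$, they exchange the first and the third leg.

\begin{lem}\label{LemH}
For $h\in\{h^\circ,h^\bullet\}$ and all $v\in H$, we have
\[h(e_1\otimes v\otimes e_1)=e_1\otimes v\otimes e_1,\qquad h(e_{11}\otimes v)=v\otimes e_{11}.\]
Moreover, the operators $h_1:=h^\circ\otimes1$ and $h_2:=1\otimes h^\bullet$ on $H^{\otimes4}$ commute.
\end{lem}
\begin{proof}
The first formula holds because both $p$ and $e_-$ vanish on $e_1\otimes H\otimes e_1$. It includes the second formula for $v=e_1$. For $k\neq1$ we have $e_-(11k;k11)=-1/(2(n-1))$. Together with Lemma \ref{LemExact}, this gives $h(11k;k11)=1$. Since $h$ is a selfadjoint unitary, $he_{11k}=e_{k11}$.

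The fixed space of $h^\circ$ is the sum of two inequivalent irreducible representations. They are the range of $f_3-p^\circ$ and the subspace $\{\Omega\otimes v+v\otimes\Omega\;|\;v\in H\}$. The vector $e_{111}$ has a nonzero component in each of them, so it generates this fixed space. By the two formulas,
\[h_2h_1h_2(e_{111}\otimes v)=h_2h_1(e_1\otimes v\otimes e_{11})=h_2(e_1\otimes v\otimes e_{11})=e_{111}\otimes v.\]
We apply Lemma \ref{LemProp} to $h_2h_1h_2-1$. It shows that the fixed space of $h_2h_1h_2$ contains that of $h_1$. These two selfadjoint unitaries are conjugate, so they are equal.
\end{proof}

Let $A$ denote $M_n(\C)=H\otimes H$ with the representation $u\otimes\bar u$, and let $\mu:A\otimes A\to A$ be the multiplication. Put $\sigma:=h_2h_1\in\Mor(A\otimes A,A\otimes A)$.

\begin{prop}\label{PropSym}
The following hold.
\begin{itemize}
\item[(a)] We have $\sigma(e_{11}\otimes a)=a\otimes e_{11}$ for all $a\in A$.
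\item[(b)] The operator $\sigma$ extends to a unitary symmetric braiding on $\Rep PG$.
\item[(c)] We have $(\id\otimes\Tr)(\sigma)=\id_A$.
\item[(d)] If $T$ is left or right multiplication by $e_{11}$ on $A$, then $\sigma(T\otimes1)=(1\otimes T)\sigma$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Apply the second formula of Lemma \ref{LemH} twice.

(b) As $h_1$ and $h_2$ commute, $\sigma$ is a selfadjoint unitary. Let $\sigma_k:A\otimes A^{\otimes k}\to A^{\otimes k}\otimes A$ be the product of $k$ copies of $\sigma$ which moves the first factor to the end. By (a), $\sigma_k(e_{11}\otimes v)=v\otimes e_{11}$. Hence, for every $T\in\Mor(A^{\otimes k},A^{\otimes l})$, the intertwiner
\[(T\otimes1)\sigma_k-\sigma_l(1\otimes T)\]
vanishes on $e_{11}\otimes A^{\otimes k}$. By Proposition \ref{PropTwo}, $e_{11}$ generates the representation $A$. So this intertwiner is zero, by Lemma \ref{LemProp}.

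For $T=\sigma$ this is the braid relation. Thus the symmetric groups act on the tensor powers of $A$. The block transpositions $A^{\otimes k}\otimes A^{\otimes l}\to A^{\otimes l}\otimes A^{\otimes k}$ are natural in the second variable by what we just proved. Taking inverses, they are natural in the first variable too. So they form a symmetric braiding, which extends to subobjects and direct sums.

(c) By (a), the intertwiner $(\id\otimes\Tr)(\sigma)$ fixes the generating vector $e_{11}$.

(d) Naturality gives $\sigma(\mu\otimes1)=(1\otimes\mu)(\sigma\otimes1)(1\otimes\sigma)$. Evaluate this on $e_{11}\otimes a\otimes b$ and on $a\otimes e_{11}\otimes b$, and use (a).
\end{proof}

\subsection{The proof of Theorem \ref{ThmMain}}

We use the following theorem of Doplicher and Roberts \cite{DR89}, see also \cite{Mu07}. Consider a rigid $C^*$-tensor category with simple unit, direct sums and subobjects. Assume that it has a unitary symmetric braiding whose twists $(\id\otimes\Tr)(\sigma_{Y,Y})$ are all trivial. Then it is unitarily equivalent, as a symmetric tensor category, to $\Rep L$ for a compact group $L$. The twists are natural and multiplicative, so it suffices to check them on a generating object.

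\begin{proof}[Proof of Theorem \ref{ThmMain}]
In the free case, $\dim\A_3=\dim\TL_3=5$. Assume that we are not in this case. Then $m=3$ by Propositions \ref{PropTwo}, \ref{PropFive} and \ref{PropFour}, and $\dim\A_3=6$ by Lemma \ref{LemTwoSummands}. By Proposition \ref{PropSym}, we have $\Rep PG\simeq\Rep L$ for a compact group $L$. It remains to identify $L$.

\emph{Step 1: The group $L$ is $PU_n$ or a finite subgroup of it.}
The object $A$ corresponds to a unital associative algebra $A'$ of dimension $n^2$, on which $L$ acts faithfully by automorphisms. As a representation, $A'=\C1\oplus V'$ with $V'$ irreducible. The subspace $V'$ is not an ideal, since $V_2$ is not an ideal of $A$. So the radical of $A'$, being an invariant ideal, is zero.

We have $\mu\sigma(e_{11}\otimes a)=ae_{11}$, so $\mu\sigma\neq\mu$ and $A'$ is not commutative. Its center is an invariant subalgebra, and hence equals $\C1$. Thus $A'\cong M_n(\C)$. After a conjugation, $L$ is a closed subgroup of $PU_n$ acting irreducibly on $\mathfrak{sl}_n$. Its complexified Lie algebra is an invariant subspace of $\mathfrak{sl}_n$. So $L$ is finite or $L=PU_n$.

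\emph{Step 2: If $L$ is finite, it contains the image of a reflection of order $s$.}
Our reflection $g=g_\zeta$ acts on every representation $Y$ of $PG$. The map $Y\mapsto\Tr(g|_Y)$ is a homomorphism from the representation ring of $L$ to $\C$. As $L$ is finite, it is the evaluation of characters at some element $\ell\in L$.

Let $c_j:=\sigma_{j-1}$ be the cyclic permutation of $A^{\otimes j}$ given by the braiding. Its eigenspaces are representations of $PG$. They correspond to the eigenspaces of the ordinary cyclic permutation of $(A')^{\otimes j}$. Summing over these eigenspaces, we obtain
\[\Tr(\ell^j|_{A'})=\Tr\big(c_j\,g_A^{\otimes j}\big),\qquad\textnormal{where }g_A(a):=gag^*.\]
The map $g_A$ is a polynomial in the left and right multiplications by $e_{11}$. So $\sigma(g_A\otimes1)=(1\otimes g_A)\sigma$, by Proposition \ref{PropSym}(d). Using this and the cyclicity of the trace, we move all copies of $g_A$ to the first factor. Proposition \ref{PropSym}(c) then gives $\Tr(c_j\,g_A^{\otimes j})=\Tr(g_A^j)$.

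Hence $\ell|_{A'}$ and $g_A$ have the same eigenvalues. These are $1$ with multiplicity $(n-1)^2+1$, and $\zeta^{\pm1}$. The multiplicity of $1$ forces a lift of $\ell$ to $U_n$ to have two eigenspaces, of dimensions $n-1$ and $1$. So $\ell$ is the image of a reflection of order $s$. In particular $s<\infty$, and $n\geq9$.

\emph{Step 3: The group $L$ is not finite.}
Otherwise, let $\Gamma\subset U_n$ be generated by the $L$-conjugates of the reflection from Step 2. It is finite, since both its image in $PU_n$ and the set of its determinants are finite. Its commutant is a proper $L$-invariant subalgebra of $M_n(\C)$, so $\Gamma$ is irreducible.

By \cite{ST54}, a finite irreducible reflection group in dimension $n\geq9$ is either $S_{n+1}$ or monomial in a suitable basis. All reflections of $S_{n+1}$ have order two. In a monomial group, all reflections of order greater than two are diagonal, so $\Gamma$ would be abelian. Both options are impossible. We conclude that $L=PU_n$.
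\end{proof}

\begin{rem}\label{RemGen}
In the classical case, all intertwiners of $PG$ are generated by the noncrossing pairings and $\sigma$. Indeed, the $PU_n$-invariant multilinear forms on $M_n(\C)$ are spanned by products of traces of monomials \cite{Pr76}. These are composed of the multiplication, the trace and the flip.
\end{rem}

\section{Quantum groups containing a torus or a wreath product}\label{SectAppl}

\subsection{Maximal rank}

Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\Z^n$. Let $b$ be an alternating unitary bicharacter on the lattice spanned by the differences $\epsilon_i-\epsilon_j$. We denote by $PU_n^b$ the quantum subgroup of $PU_n^+$ defined by requiring that
\[\sigma_b(e_{ij}\otimes e_{kl}):=b(\epsilon_i-\epsilon_j,\epsilon_k-\epsilon_l)\,e_{kl}\otimes e_{ij}\]
is an intertwiner. These quantum groups are Rieffel's deformations of $PU_n$ along its maximal torus \cite{Ri93}. The trivial bicharacter gives $PU_n$.

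\begin{thm}\label{ThmTorus}
Let $(n,s)$ be admissible, and let $G\subset U_n^+$ be primitive. Assume that, for every $i$, it contains a reflection of order $s$ fixing $e_i^\perp$. Then $PG=PU_n^+$, or $PG=PU_n^b$ for some $b$. In particular, this holds for every $n\geq3$ and every primitive $G$ containing the diagonal torus of $U_n$.
\end{thm}
\begin{proof}
Assume that we are in the classical case. The operator $\sigma$ does not depend on the choice of the reflection. So Proposition \ref{PropSym}(d) holds for all $e_{ii}$. Since $a\mapsto e_{ii}ae_{jj}$ is the projection onto $\C e_{ij}$ and $\sigma^2=1$, we get
\[\sigma(e_{ij}\otimes e_{kl})=b(ij,kl)\,e_{kl}\otimes e_{ij}\]
for some phases with $b(ij,kl)b(kl,ij)=1$. Naturality with respect to $\mu$ gives $b(ij,kl)b(jj',kl)=b(ij',kl)$. So the phases define a bicharacter on the lattice. By Proposition \ref{PropSym}(c) we have $b(ij,ij)=1$, so it is alternating. Remark \ref{RemGen} now yields $PG=PU_n^b$.
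\end{proof}

\subsection{Homogeneous quantum groups}

We return to the setting $S_n\subset G\subset U_n^+$ of \cite{TW17}. It is shown there that the four-block with alternating colors generates the category of $H_n^+\freeglued\widehat\Z$. We call the quantum subgroups of $H_n^+\freeglued\widehat\Z$ \emph{monomial}. Let $PU_n^-$ be $PU_n^b$ for the restriction of the bicharacter with $b(\epsilon_i,\epsilon_j)=-1$ for $i\neq j$ and $b(\epsilon_i,\epsilon_i)=1$.

\begin{thm}\label{ThmWreath}
Let $(n,s)$ be admissible and let $\Z_s\wr S_n\subset G\subset U_n^+$, where $\Z_\infty$ stands for the circle group. Then either $G$ is monomial, or $PG$ is one of $PU_n^+$, $PU_n$ and $PU_n^-$.
\end{thm}
\begin{proof}
Under conjugation by $\Z_s\wr S_n$, the space $M_n(\C)$ splits into three inequivalent irreducible parts: the scalars, the traceless diagonal matrices and the matrices with zero diagonal. So if $G$ is not primitive, it leaves the algebra of diagonal matrices invariant for one of the colorings. The projection onto this algebra is the map associated with a rotated alternating four-block. Hence $G$ is monomial.

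If $G$ is primitive, Theorem \ref{ThmTorus} applies. In the classical case $\sigma_b$ commutes with $S_n$, so $b$ is $S_n$-invariant. Thus $\beta:=b(\epsilon_i-\epsilon_n,\epsilon_j-\epsilon_n)$ is the same number for all distinct $i,j<n$. Exchanging $i$ and $j$ gives $\beta=\beta^{-1}$. The vectors $\epsilon_i-\epsilon_n$ form a basis of the lattice, so $\beta$ determines $b$. The values $\beta=1$ and $\beta=-1$ give $PU_n$ and $PU_n^-$.
\end{proof}

\section{Concluding remarks}\label{SectConcl}

\subsection{Reflections of small order}

Theorem \ref{ThmMain} is false for reflections of order two, as the standard representation of $S_{n+1}$ shows. A classification in this case would include all primitive quantum groups containing a transposition. For order three, the proof of Proposition \ref{PropTwo} is still valid. But intertwiners with six legs need no longer preserve the charge, and we do not know whether the dichotomy holds for large $n$. For finite $s\geq4$, we do not claim that the bound $n\geq9$ is optimal.

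\subsection{From $PG$ back to $G$}

The passage to projective versions cannot be avoided in a dichotomy of this kind. All tensor and free complexifications of $G$ in the sense of \cite{TW17} have the same projective version as $G$. Moreover, the infinitely many quantum groups between $U_n$ and $U_n^+$ found in \cite{MW} all satisfy our hypotheses. Describing all quantum groups with a given projective version is a separate problem, which involves non-alternating intertwiners.

\subsection{Links with $q$-deformations}

We used the Kac property throughout, in particular for the isometry of the rotation and for the equality in Lemma \ref{LemExact}. Without it, the $q$-deformations of $U_n$ provide further examples containing a maximal torus.

\begin{quest}
Let $G$ be a primitive compact matrix quantum group, not necessarily of Kac type, which contains a maximal torus of $U_n$. Is $PG$ always the projective version of a universal unitary quantum group or of a multiparameter $q$-deformation of $U_n$?
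\end{quest}

\end{document}
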